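# The exact gap between disjunctive hulls and the integer hull

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balas and Qualizza introduced the disjunctive hull of $q$ rows of a simplex tableau and asked how much weaker it is than the integer hull. We answer this for the intersection of the disjunctive hulls over all lattice coordinate systems. For two rows the worst-case factor is exactly $(1+\sqrt2)/2\approx1.207$. The same constant is exact for the triangle and quadrilateral closures, where the best known bounds were $1.125$ and $1.5$. For three or more rows the factor is unbounded and grows linearly with the denominator of the fractional vertex. For arbitrary mixed-integer programs with two integer variables, these cuts close at least $2/3$ of the integrality gap, and $2/3$ is best possible.

## 1. Introduction

An *instance* consists of $f\in\mathbb Q^q\setminus\mathbb Z^q$ and $R=(r_1,\dots,r_n)\in\mathbb Q^{q\times n}$. Put $x(s)=f+Rs$. The *integer hull*, assumed nonempty, is
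$$I=\operatorname{conv}\{s\in\mathbb R^n_+ : x(s)\in\mathbb Z^q\}.$$
An open set $U\subseteq\mathbb R^q$ without lattice points gives the relaxation
$$H(U)=\overline{\operatorname{conv}}\{s\in\mathbb R^n_+: x(s)\notin U\}\supseteq I .$$

*Lattice coordinates* are the components $\pi_1,\dots,\pi_q$ of an affine map that sends $\mathbb Z^q$ bijectively onto itself. Their *cross* is $\bigcup_i\{0<\pi_i<1\}$. For the standard coordinates, $H(U)$ is the *disjunctive hull* of Balas and Qualizza [4], obtained by imposing $x_i\le0\vee x_i\ge1$ for all $i$.

A single coordinate system gives no approximation guarantee. For $f=(\frac12,\frac14)$, $r_1=(1,1)$ and $r_2=(1,0)$, the disjunctive hull contains $s=(1,0)$, and no multiple of this point is in $I$. We therefore allow all lattice coordinates, including those in which $f$ lies outside the unit cube.

For a family $\mathcal F$ of sets $U$, define its *closure* and its *gap* by
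$$\operatorname{cl}_{\mathcal F}=\bigcap_{U\in\mathcal F}H(U),\qquad \rho(\mathcal F)=\inf\{\rho\ge1:\ \rho\operatorname{cl}_{\mathcal F}\subseteq I\text{ for all instances}\}.$$
Let $\mathcal X_q$ be the family of crosses in $\mathbb R^q$. In the plane, let $\mathcal Q,\mathcal T,\mathcal T_2,\mathcal T_3$ consist of the interiors of the maximal lattice-free quadrilaterals, triangles, Type 2 triangles and Type 3 triangles. These give the usual intersection cut closures.

### Previous results

Balas and Qualizza describe the disjunctive hull by a cut generating linear program. They call its strength relative to $I$ the crucial question, and give a sufficient condition for one of its facets to be a facet of $I$ [4, Theorem 4.1]. This gives no bound on the other facets of $I$.

Dash, Dey and Günlük [9] showed that quadrilateral cuts and Type 1 and 2 triangle cuts come from crosses. Dash, Günlük and Molinaro [10] showed that cross cuts do not always give the integer hull.

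Basu, Bonami, Cornuéjols and Margot [6] proved $\rho(\mathcal T),\rho(\mathcal Q)\le2$, and Awate [2] proved $\rho(\mathcal Q)\le1.71$. The best bounds I know of are those of Awate, Cornuéjols, Guenin and Tunçel [3]:
$$9/8\ \le\ \rho(\mathcal T_2),\ \rho(\mathcal T_3),\ \rho(\mathcal Q)\ \le\ 3/2 .$$

For general $q$, Averkov, Basu and Paat [1] proved that the lattice-free polyhedra with at most $i$ facets have finite gap if and only if $i>2^{q-1}$. They also proved that $q+1$ facets give a gap $O_q(D)$ when $f$ has denominator $D$. This does not decide whether $\rho(\mathcal X_q)$ is finite, since disjunctive hulls use only a special class of polyhedra, with up to $2^q$ facets.

### New results

**Theorem 1.**
$$\rho(\mathcal X_2)=\rho(\mathcal Q)=\rho(\mathcal T)=\rho(\mathcal T_2)=\rho(\mathcal T_3)=\frac{1+\sqrt2}{2}.$$

This improves both bounds of [3] and makes them meet. For every nonnegative objective, each of these closures attains at least the fraction $2\sqrt2-2\approx82.8\%$ of the minimum over $I$.

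The next theorem keeps all constraints of a program in every term of the disjunction, as proposed in [4, §1].

**Theorem 2.** Let $P\subseteq\mathbb R^2\times\mathbb R^n$ be a rational polyhedron. Let $z_{LP}\ge z_{\mathcal X}\ge z_{IP}$ be the suprema, assumed finite, of a rational linear objective over
$$P,\qquad \bigcap_{U\in\mathcal X_2}\overline{\operatorname{conv}}\{(x,y)\in P:x\notin U\},\qquad P\cap(\mathbb Z^2\times\mathbb R^n).$$
Then $z_{\mathcal X}-z_{IP}\le\frac13(z_{LP}-z_{IP})$. Equality holds for a polytope in $\mathbb R^3$ with $z_{LP}>z_{IP}$.

Let $\rho_D(\mathcal X_q)$ be the gap over instances with $Df\in\mathbb Z^q$. Let $\varphi_q$ be the flatness constant: every convex body without lattice points in dimension at most $q$ has lattice width at most $\varphi_q$. One has $\varphi_q\le q^{5/2}$ [5].

**Theorem 3.** For $q\ge3$ and $D\ge2$,
$$(D+1)/48\ \le\ \rho_D(\mathcal X_q)\ \le\ 2^q\varphi_q D .$$
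In particular, $\rho(\mathcal X_q)=\infty$ for all $q\ge3$.

Section 8 also weakens the hypothesis of the facet criterion of [4].

The upper bounds in [2, 6] compare a Type 3 triangle with Type 2 triangles that share two of its edge lines. We also use Type 2 triangles, but choose the cuts so that they stay tight at all but one of the given body's lattice points. The resulting bounds are attained by explicit points of the closures.

## 2. Preliminaries

A full-dimensional closed convex set is *lattice-free* if its interior contains no lattice point. We use two standard facts.

**(F1)** $I$ is a polyhedron with $I+\mathbb R^n_+=I$. It is described by $s\ge0$ and the cuts $\sum_j\psi_S(r_j)s_j\ge1$, where $S$ is maximal lattice-free, $f\in\operatorname{int}S$, and $\psi_S$ is the gauge of $S-f$ [8, 13, 15].

**(F2)** A lattice-free polyhedron is maximal if and only if each facet has a lattice point in its relative interior. In the plane, the maximal lattice-free sets are the following [11, 12]:

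- splits;
- triangles of Type 1 or 2, in which one edge has at least two lattice points and each other edge has exactly one in its relative interior;
- triangles of Type 3, which have exactly three lattice points, one inside each edge;
- quadrilaterals with exactly four lattice points, one inside each edge, forming a parallelogram of area 1.

Type 1 is the case of integral vertices.

For lattice coordinates $(a,b)$, define the *tee*
$$U(a,b)=\{0<a<1\}\cup\{a\le0,\ 0<b<1\}.$$
It is contained in a cross. Its complement is the three-term disjunction
$$a\ge1\quad\vee\quad(a\le0,\ b\le0)\quad\vee\quad(a\le0,\ b\ge1).$$
Write $\operatorname{cl}_{\rm tee}$ for the closure of the family of tees.

In suitable lattice coordinates, a split or a triangle of Type 1 or 2 has the form
$$\{a\le1,\quad b+ua\ge0,\quad 1-b+u'a\ge0\},\qquad u,u'\ge0. \tag{1}$$
For a triangle, place two consecutive lattice points of one edge at $(1,0),(1,1)$, with the triangle in $a\le1$. Together with the lattice point inside either other edge, they span a triangle with no further lattice points. So those two lattice points lie on $a=0$. They are consecutive, and a shear moves them to $(0,0),(0,1)$.

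The interior of (1) lies in $U(a,b)$.

**Lemma 4.** Let $U$ be a cross, a tee, or the interior of a planar maximal lattice-free set.

(a) $H(U)+\mathbb R^n_+=H(U)$.

(b) If every compact convex subset of $U$ lies in a member of $\mathcal F$, then $\operatorname{cl}_{\mathcal F}\subseteq H(U)$.

*Proof.* (a) The set $U$ is bounded or lies in finitely many open splits. So every ray from a lattice point eventually stays outside $U$. Starting from an $s\ge0$ with $x(s)$ integral, we see that each unit vector is a recession direction of $H(U)$.

(b) By (a), it suffices to consider inequalities $\alpha s\ge1$ valid for $H(U)$ with $\alpha\ge0$. Let $\beta=\alpha+\eta\mathbf 1$ with $\eta>0$. The compact convex set $\{x(s):s\ge0,\ \beta s\le1\}$ lies in $U$, hence in some $U'\in\mathcal F$. Thus $\beta s\ge1$ is valid for $H(U')$. Let $\eta\to0$. ∎

By (a), $H(\operatorname{int}S)$ is given by the cut in (F1) if $f\in\operatorname{int}S$, and is $\mathbb R^n_+$ otherwise.

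The following approximation lemma is in the spirit of [3, 6].

**Lemma 5.** Every compact convex subset of a planar cross lies in a member of $\mathcal Q$. Every compact convex subset of a tee lies in a member of $\mathcal T_2$ and in a member of $\mathcal T_3$. Consequently $\operatorname{cl}_{\mathcal X_2}=\operatorname{cl}_{\mathcal Q}$, and all five closures in Theorem 1 are contained in $\operatorname{cl}_{\rm tee}$.

*Proof.* The complement of a cross consists of four closed quadrants. Separate the compact set from each quadrant by a line through its apex that misses the set. By perturbation, no line need be parallel to a coordinate axis. The four lines bound a maximal lattice-free quadrilateral.

For a tee, the same argument puts the set in the interior of a triangle (1) with $u,u'>0$ and $u'\notin\mathbb Z$. This triangle has Type 2. Now put $k=\lfloor1+u'\rfloor$ and replace $a\le1$ by $a\le1+\varepsilon(b-k)$. For small $\varepsilon>0$, the new triangle lies in $a<2$ and still has the compact set in its interior. Its lattice points are $(0,0),(0,1),(1,k)$, one inside each edge, so it has Type 3.

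The last assertion follows from Lemma 4(b), since every tee and every member of $\mathcal Q$ lies in a cross. ∎

We will use $2w+1/w\ge2\sqrt2$ for $w>0$. We will also use
$$m+w'\ge w+\frac{mw'}{w}\qquad(0\le w'\le w\le m,\ w>0), \tag{2}$$
which is equivalent to $(m-w)(w-w')\ge0$.

## 3. Type 3 triangles

Identify the plane with $\{x\in\mathbb R^3:x_1+x_2+x_3=1\}$, so that the three lattice points of the triangle are the unit vectors $e_1,e_2,e_3$. Any two of the $x_i$ are lattice coordinates. Indices are taken modulo 3. The triangle is
$$T=\{\ell_1,\ell_2,\ell_3\ge0\},\qquad \ell_i=\theta_ix_{i+1}+x_{i-1},\qquad\theta_i>0 .$$
Since $e_i+e_{i+1}-e_{i-1}\notin T$, the inequality $\theta_i\ge1$ forces $\theta_{i+1}>1$. Reversing the cyclic order inverts the $\theta_i$, so we may assume $0<\theta_i<1$ for all $i$. We have the identities
$$\ell_i=\theta_i(1-x_i)+(1-\theta_i)x_{i-1}, \tag{3}$$
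$$\ell_i+(1-\theta_i)\ell_{i-1}=1-x_i+\theta_{i-1}(1-\theta_i)x_i. \tag{4}$$

Conversely, every $\theta\in(0,1)^3$ gives a triangle, because the $\ell_i$ are linearly independent and
$$\sum_i(1-\theta_{i+1}+\theta_{i+1}\theta_{i-1})\ell_i=1+\theta_1\theta_2\theta_3.$$
It is lattice-free by (3), since every lattice point has $x_i\ge1$ and $x_{i-1}\le0$ for some $i$.

For $F_1,F_2,F_3>0$, define $K=\{(x,h):\ell_i(x)\ge F_ih\text{ for all }i\}$ and
$$A_i=\frac{F_i+(1-\theta_i)F_{i-1}}{\theta_{i-1}(1-\theta_i)},\qquad B_i=\frac{F_{i+1}}{1-\theta_{i+1}},\qquad M_i=\max(A_i,B_i).$$

**Lemma 6.** (a) For each $i$ there is a tee $U$ such that $M_ih\le x_i$ for all $(x,h)\in K$ with $x\notin U$.

(b) If $M_i<1$, there is a tee $U$ such that $h\le x_i$ for all $(x,h)\in K$ with $x\notin U$ and $h\le1$.

*Proof.* Take $i=3$. By (4), (3) and the definition of $\ell_2$, points of $K$ satisfy
$$x_3\ge1\Rightarrow A_3h\le x_3,\qquad x_1\ge1\Rightarrow B_3h\le x_3,\qquad x_1\le0\Rightarrow \frac{F_2}{\theta_2}h\le x_3. \tag{5}$$
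All three coefficients of $h$ lie in $(0,M_3]$.

If $M_3=A_3$, use $U(x_3,x_1)$. The first implication handles the term $x_3\ge1$. In the other two terms, $x_3\le0$ and one of the last two implications applies. Hence $h\le0$, and the coefficient of $h$ can be increased to $M_3$.

The same argument proves (b), because $h\le1\le x_3$ in the first term.

If $M_3=B_3$, use $U(x_1,x_2)$. The second implication handles $x_1\ge1$. If $x_1,x_2\le0$, then $\ell_3\le0$. If $x_1\le0$ and $x_2\ge1$, then $\ell_2\le0$ by (3). In both cases $h\le0$, so the third implication gives $M_3h\le x_3$. ∎

**Lemma 7.** If $f\in\operatorname{int}T$ and $F_i=\ell_i(f)$, then $M_1+M_2+M_3\ge3+2\sqrt2$.

*Proof.* Put
$$g_i=1-f_i,\qquad z_i=\frac{g_i}{1-\theta_i},\qquad w_i=\theta_iz_i .$$
Then $\sum g_i=2$ and $z_i=g_i+w_i$. If $g_i\ne0$, then $1/\theta_i=1+g_i/w_i$. By (3) and (4),
$$M_i=f_i+m_i,\qquad m_i=\max(z_i/\theta_{i-1},\ w_{i+1}). \tag{6}$$
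Also $0<F_i/(1-\theta_i)=w_i+f_{i-1}$, which says
$$z_i+g_{i+1}>1. \tag{7}$$
We must show $\sum m_i\ge2+2\sqrt2$.

*Case 1: some $g_i\le0$, say $g_1\le0$.* Then $z_1\le0$, and (7) gives $g_2>1$ and $z_3>1$. With $w=w_2>0$, we get $m_1\ge w$, $m_2\ge1+w$ and $m_3\ge1+1/w$. The sum is at least $2+2w+1/w$.

From now on all $g_i$ are positive. Rotate the indices so that $w:=w_2=\max_iw_i$.

*Case 2: $g_1\le1$.* We have $m_1\ge w$ and $m_1w_3\ge z_1z_3$. Using (2) for the first bound and $w_1\le w$ for the second,
$$m_1\ge w-w_3+\frac{z_1z_3}{w},\qquad m_2\ge(g_2+w)\Big(1+\frac{g_1}{w}\Big),\qquad m_3\ge g_3+w_3+\frac{z_3g_2}{w}.$$
Thus $\sum m_i\ge2+2w+N/w$, where $N=g_1g_2+z_3g_2+z_1z_3$. It remains to check $N\ge1$.

- If $g_2\ge1$, then $N\ge g_2(z_3+g_1)\ge1$ by (7).
- If $g_3\ge1$, then $N\ge z_3(z_1+g_2)\ge1$ by (7).
- Otherwise all $f_i\ge0$, and $N\ge g_1g_2+g_2g_3+g_3g_1=1+g_1g_2g_3+f_1f_2f_3\ge1$.

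*Case 3: $g_1>1$.* Now $m_1\ge g_1+w_1+g_3/w$, $m_2\ge g_2+w+z_2/w_1$ and $m_3\ge g_3$. Hence
$$\sum m_i\ge2+w+w_1+\frac{z_2}{w_1}+\frac{g_3}{w}.$$
If $z_2\ge1$, this is at least $2+2w_1+1/w_1$. If $z_2<1$, then $ww_1\le z_2^2\le z_2$, so $w_1+z_2/w_1\ge w+z_2/w$. By (7), the sum is then at least $2+2w+1/w$. ∎

## 4. Quadrilaterals

Choose lattice coordinates $(a,b)$ in which the lattice points of the quadrilateral $Q$ are $\{0,1\}^2$. Put $(\xi_1,\xi_2,\xi_3,\xi_4)=(a,b,1-a,1-b)$, with indices modulo 4. Then
$$Q=\{\xi_k+u_k\xi_{k+1}\ge0\text{ for all }k\},\qquad u_k>0,$$
and every positive $u$ gives a maximal lattice-free quadrilateral. Reversing the cyclic order inverts the $u_k$, so we may assume $\Pi:=u_1u_2u_3u_4\le1$.

With $c_k=u_{k-1}+1/u_k$, the vertices $v_k$ satisfy
$$(\xi_{k-1},\xi_k,\xi_{k+1})(v_k)=\frac{(u_{k-1},\,-1,\,1/u_k)}{c_k},\qquad \xi_{k+2}(v_k)>0. \tag{8}$$

Let $f\in\operatorname{int}Q$ and $d_k=\xi_k(f)$. For $\sigma\in\mathbb R^4$, define
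$$h=1-\sum_k\sigma_k,\qquad x=hf+\sum_k\sigma_kv_k,\qquad t_k=\sigma_k/c_k,$$
$$L_k=t_k-u_kt_{k+1}+u_ku_{k+1}t_{k+2}-u_ku_{k+1}u_{k+2}t_{k+3}.$$
Then $L_k+u_kL_{k+1}=(1-\Pi)t_k$. Multiplying by $c_k$ and summing gives
$$\sum_kE_kL_k=(1-\Pi)(1-h), \tag{9}$$
where
$$E_k=c_k+u_{k-1}c_{k-1}=1+u_{k-1}+\frac1{u_k}+u_{k-2}u_{k-1}.$$
Finally, put
$$\mu_k=\max(d_k,\ u_ku_{k+1}d_{k+2}),\qquad\Psi=\sum_kE_k\mu_k .$$
Since $d_k+d_{k+2}=1$, every $\mu_k$ is positive.

**Lemma 8.** For each $k$ there is a tee $U$ such that $\mu_kh\le L_k$ whenever $\sigma\ge0$ and $x\notin U$.

*Proof.* By (8), $\xi_j(x)\le0$ implies $hd_j\le t_j-u_jt_{j+1}-t_{j-1}/u_{j-1}$. For $j=k$, use $1/u_{k-1}\ge u_ku_{k+1}u_{k+2}$. For $j=k+2$, multiply by $u_ku_{k+1}$. This gives
$$\xi_k(x)\le0\Rightarrow d_kh\le L_k,\qquad \xi_{k+2}(x)\le0\Rightarrow u_ku_{k+1}d_{k+2}h\le L_k .$$

If $\mu_k=d_k$, use $U(\xi_{k+2},\xi_{k+1})$. The first term of its disjunction is $\xi_k\le0$, where the first implication applies. In the other two terms, $\xi_{k+2}\le0$ and $x\notin\operatorname{int}Q$. The latter forces $h\le0$, so the second implication gives $\mu_kh\le L_k$.

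Otherwise use $U(\xi_k,\xi_{k+1})$ and exchange the two implications. ∎

**Lemma 9.** $\Psi\ge2+2\sqrt2$.

*Proof.* Let $\delta_k=\min(1,\max(0,d_k))$. Then $\delta_k+\delta_{k+2}=1$ and $\mu_k\ge\max(\delta_k,u_ku_{k+1}\delta_{k+2})$. Put $w_k=u_k\delta_{k+1}$ and $m_k=\mu_k/u_k$. We obtain
$$E_k\mu_k\ge\delta_k+w_{k-1}+m_k,\qquad m_k\ge w_{k+1},\qquad \sum_kw_km_k\ge\sum_k\delta_k\delta_{k+1}=1 .$$
Rotate so that $w:=w_1=\max_kw_k>0$. By (2), $m_4+w_4\ge w+w_4m_4/w$. Also $m_k\ge w_km_k/w$ for $k=1,2,3$. Therefore
$$\Psi\ge2+w_1+(m_4+w_4)+m_1+m_2+m_3\ge2+2w+1/w\ge2+2\sqrt2.\qquad∎$$

## 5. Proof of Theorem 1

### Upper bound

Let $\bar s\in\operatorname{cl}_{\rm tee}$. Let $S$ be maximal lattice-free with $f\in\operatorname{int}S$, and put $h(s)=1-\sum_j\psi_S(r_j)s_j$. We claim
$$h(\bar s)\le\frac1{3+2\sqrt2}=3-2\sqrt2. \tag{10}$$

If $S$ has the form (1), its interior lies in a tee, so $h(\bar s)\le0$.

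Otherwise $S$ is a Type 3 triangle or a quadrilateral, with vertices $v_k$. Write $r_j=\sum_kW_{kj}(v_k-f)$ with $W\ge0$ and $\sum_kW_{kj}=\psi_S(r_j)$. For $s\ge0$ and $\sigma=Ws$,
$$h(s)=1-\sum_k\sigma_k,\qquad x(s)=h(s)f+\sum_k\sigma_kv_k .$$

For a Type 3 triangle, this shows $(x(s),h(s))\in K$ with $F_i=\ell_i(f)$. The three inequalities of Lemma 6(a) are affine in $s$, so they hold at $\bar s$. Their sum is $h\sum M_i\le1$, and Lemma 7 gives (10).

For a quadrilateral, the four inequalities of Lemma 8 hold at $\bar s$. By (9), $h\Psi\le(1-\Pi)(1-h)\le1-h$, and Lemma 9 gives (10).

Thus $\sum_j\psi_S(r_j)\bar s_j\ge2\sqrt2-2$ for every $S$. By (F1), $\frac{1+\sqrt2}2\,\bar s\in I$. Lemma 5 now gives the upper bound for all five families.

### Two tools for lower bounds

**Lemma 10.** Let $P_1,\dots,P_m\in\mathbb R^n_+$, and suppose $\bar s\in\operatorname{conv}(I\cup\{P_i\})$ for every $i$. If $U$ does not contain $\operatorname{conv}\{x(P_1),\dots,x(P_m)\}$, then $\bar s\in H(U)$.

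*Proof.* Suppose $\bar s$ violates an inequality valid for $H(U)$. Since $I\subseteq H(U)$, every $P_i$ violates it. So does every convex combination of the $P_i$, and hence all their images lie in $U$. ∎

The proof also applies with any polyhedron and its mixed-integer hull in place of $\mathbb R^n_+$ and $I$.

**Lemma 11.** In the coordinates of Section 3, let $p_i=e_i+\tau_i(e_{i-1}-e_{i+1})$ with $0<\tau_i<1$. No cross contains $\operatorname{conv}\{p_1,p_2,p_3\}$.

*Proof.* Otherwise, by Lemma 5, the $p_i$ lie in the interior of a maximal lattice-free quadrilateral $Q$. It contains a lattice point $y\notin\{e_1,e_2,e_3\}$. After rotating indices, $y_1\ge1$ and $y_3\le0$. So $y-e_1$ is a nonnegative combination of $(1,-1,0)$ and $(0,1,-1)$. Now
$$e_1-p_1=\tau_1(0,1,-1),\qquad e_1-p_2=(1-\tau_2)(1,-1,0)-\tau_2(0,1,-1).$$
Hence $y-e_1=\lambda_1(e_1-p_1)+\lambda_2(e_1-p_2)$ with $\lambda_1,\lambda_2\ge0$, not both zero. It follows that
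$$e_1=\frac{y+\lambda_1p_1+\lambda_2p_2}{1+\lambda_1+\lambda_2}\in\operatorname{int}Q,$$
a contradiction. ∎

### Lower bound for $\mathcal X_2$ and $\mathcal Q$

Take a rational triangle $T$ as in Section 3 and a rational $f$ with all $f_i>0$. Put $F_i=\ell_i(f)$. Let the columns of $R$ be $v_k-f$, where the $v_k$ are the vertices of $T$. The map $s\mapsto(x(s),1-\sum s_k)$ is an affine bijection, so we use $(x,h)$ as coordinates. The points $(e_i,0)$ lie in $I$.

Put $\tau_i=B_{i-1}/A_i\in(0,1)$ and $P_i=(p_i,1/A_i)$. By (3) and (4),
$$\ell_i(p_i)=F_i/A_i,\qquad \ell_{i-1}(p_i)=F_{i-1}/A_i.$$
So $p_i=f/A_i+(1-1/A_i)v$, where $v$ is the vertex with $\ell_i=\ell_{i-1}=0$. Also $A_i>1$, by (4) and $f_i<1$. Thus $P_i$ corresponds to a nonnegative $s$.

Let $\bar h=1/\sum M_j$ and $\bar x_j=\bar hM_j$. For every $i$,
$$(\bar x,\bar h)=\bar h\big[A_iP_i+(M_i-A_i)(e_i,0)+(M_{i-1}-B_{i-1})(e_{i-1},0)+(M_{i+1}+B_{i-1})(e_{i+1},0)\big]$$
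is a convex combination. By Lemmas 10 and 11, this point lies in $\operatorname{cl}_{\mathcal X_2}$. It has $\sum s_k=1-\bar h$, whereas $\sum s_k\ge1$ on $I$. Hence $\rho(\mathcal X_2)\ge1/(1-\bar h)$.

For rational $w>0$ and small rational $\varepsilon>0$, choose
$$\theta=\Big(1-\varepsilon,\ \frac{w}{1+w},\ \varepsilon\Big),\qquad f=(1-2\varepsilon^3,\ \varepsilon^3,\ \varepsilon^3).$$
As $\varepsilon\to0$, formula (6) gives $(m_1,m_2,m_3)\to(w,\,1+w,\,1+1/w)$. Letting $w\to1/\sqrt2$ then gives $\bar h\to3-2\sqrt2$. So $\rho(\mathcal Q)=\rho(\mathcal X_2)\ge(1+\sqrt2)/2$.

### Lower bound for $\mathcal T$, $\mathcal T_2$ and $\mathcal T_3$

Take a rational quadrilateral as in Section 4 with $\Pi<1$, a rational $f\in(0,1)^2$, and columns $v_k-f$. Thus $s=\sigma$.

Define $Y_k\in\mathbb R^4_+$ by $t_{k-1}=u_{k-1}/E_k$, $t_k=1/E_k$ and $t_{k+1}=t_{k+2}=0$. At $Y_k$ we have $h=0$, and $\xi_{k-1}=\xi_k=0$ by (8). So $Y_k\in I$. Also $L_k(Y_k)=(1-\Pi)/E_k$, and $L_j(Y_k)=0$ for $j\ne k$. In particular, the $Y_k$ form a basis. Put
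$$\bar h=\frac{1-\Pi}{1-\Pi+\Psi},\qquad\bar s=\frac{\bar h}{1-\Pi}\sum_kE_k\mu_kY_k .$$
Then $\sum\bar s_k=1-\bar h$ and $L_k(\bar s)=\bar h\mu_k$.

Let $h_i=1/(1+c_id_i)$, and let $P_i$ be $1-h_i$ times the $i$-th unit vector. At $P_i$ we have $t_i=h_id_i$. Hence $x(P_i)$ lies on the side $\xi_i=0$ of the unit square, and $L_k(P_i)\le h_i\mu_k$ for all $k$. It follows that
$$\bar s-\frac{\bar h}{h_i}P_i=\sum_k\lambda_kY_k\quad\text{with }\lambda\ge0 .$$
Summing coordinates gives $\sum\lambda_k=1-\bar h/h_i$. So $\bar s\in\operatorname{conv}(I\cup\{P_i\})$ for every $i$.

No lattice-free triangle has a point of every side of the square in its interior. (This observation also underlies the earlier bound $9/8$; see [2, §4].) Indeed, one of its three defining affine functions is nonpositive at two corners of the square. If these corners are opposite, it is nonpositive at a third corner too, since the two diagonals have the same sum of values. In either case it is nonpositive on a whole side.

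By Lemma 10, $\bar s\in\operatorname{cl}_{\mathcal T}$, so $\rho(\mathcal T)\ge1/(1-\bar h)$. Choose
$$u=(1,\ \varepsilon^2,\ w,\ 1/\varepsilon),\qquad f=(\varepsilon^3,\varepsilon^3).$$
As $\varepsilon\to0$, we have $\Pi\to0$ and $(E_k\mu_k)_{k=1}^4\to(0,\,w,\,1+1/w,\,1+w)$. Letting $w\to1/\sqrt2$ again gives $\bar h\to3-2\sqrt2$. Since $\mathcal T_2,\mathcal T_3\subseteq\mathcal T$, Theorem 1 follows. ∎

The symmetric choices $\theta_i=\frac12,\ f_i=\frac13$ and $u_k=d_k=\frac12$ both give $\bar h=\frac19$, which recovers the earlier bound $9/8$. In the extremal families, $f$ instead approaches a lattice point.

## 6. Proof of Theorem 2

**Upper bound.** We may assume $z_{LP}>z_{IP}$. Rescale and shift the objective so that $z_{IP}=0$ and $z_{LP}=1$. Fix a rational $\eta\in(0,1)$, and let $h$ be the objective minus $\eta$.

Project $P$ to the variables $(x,h)$ and add the ray of decreasing $h$. The result is described by finitely many inequalities $\lambda_k(x)\ge G_kh$, where $G_k\ge0$ and $\lambda_k$ is affine with integer coefficients. No lattice point satisfies all $\lambda_k\ge0$.

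Put $\ell_k=\lambda_k+1$ and $F_k=G_k+1>0$. Since $h\le1$, the inequalities $\ell_k\ge F_kh$ hold on $P$. Every lattice point has some $\ell_k\le0$, and all $\ell_k$ are positive at an LP optimum.

Following Bell and Scarf [7, 14], process the indices $k$ in turn. Consider the lattice points at which all other remaining $\ell_j$ are positive. If there are none, delete $\ell_k$. Otherwise, add to $\ell_k$ the nonnegative integer that makes its maximum over these points zero. The properties above are preserved. At the end, each remaining $\ell_k$ vanishes at a lattice point where all the others are positive. By (F2), these inequalities define the facets of a maximal lattice-free set $S$.

If $S$ is not a Type 3 triangle, its interior lies in a cross. Then $h\le0$ at all points of $P$ with $x$ outside that cross.

If $S$ is a Type 3 triangle, scale its inequalities to the form of Section 3. By Lemma 6, $\max(M_i,1)\,h\le x_i$ holds on the closure for $i=1,2,3$. Summing gives $h\le1/3$.

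In both cases $z_{\mathcal X}\le1/3+\eta$. Let $\eta\to0$.

**Sharpness.** Take the points $p_i$ of Lemma 11 with all $\tau_i=\frac12$. Maximize $h$ over
$$P=\operatorname{conv}\{(e_i,0),(p_i,1):i=1,2,3\}.$$
With all $\theta_i=\frac34$, the values $\ell_j(p_i)$ are $\frac18,\frac14,\frac{11}8$. So all points of $P$ with $h>0$ project into the interior of a lattice-free triangle. Thus $z_{IP}=0$ and $z_{LP}=1$. For each $i$,
$$\big((\tfrac13,\tfrac13,\tfrac13),\tfrac13\big)=\tfrac13(p_i,1)+\tfrac16(e_{i-1},0)+\tfrac12(e_{i+1},0).$$
Lemmas 10 and 11 give $z_{\mathcal X}\ge1/3$. ∎

## 7. Proof of Theorem 3

Both parts adapt ideas of [1]: a flat cone over a lower-dimensional obstruction, and induction by flatness. The additional requirement here is that all splits must come from one lattice coordinate system.

### Lower bound

Let $\Delta\subseteq\mathbb R^2$ have vertices $p_1=(1,-\frac12)$, $p_2=(\frac12,1)$ and $p_3=(-\frac12,\frac12)$. This is the triangle from the sharpness example of Section 6, written in the coordinates $(x_1,x_2)$. It has no lattice point and lies in no planar cross. It contains $[\frac14,\frac12]^2$.

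Take $n=q$ and
$$f=(0,0,1/D,0,\dots,0),\qquad r_j=(p_j,-1/D,0,\dots,0)\quad(j\le3).$$
For $j\ge4$, let $r_j$ be the $j$-th unit vector.

For fixed $\gamma=s_1+s_2+s_3$, the first three coordinates of $x(s)$ range over $\gamma\Delta\times\{(1-\gamma)/D\}$. Integrality forces $\gamma\in\{1,1+D,1+2D,\dots\}$, and $\gamma=1$ is impossible. So $\gamma\ge D+1$ on $I$. Also $I\neq\emptyset$, since large dilates of $\Delta$ contain lattice points.

Let $U$ be the cross of $\pi_1,\dots,\pi_q$. The $\pi_i$ that depend only on $x_1,x_2,x_3$ can be completed to lattice coordinates of $\mathbb R^3$. Let $U'$ be the cross of those coordinates. We first choose $s_1,s_2,s_3\ge0$ with $\gamma\le16$ and $(x_1,x_2,x_3)\notin U'$.

- Suppose one coordinate of $U'$ depends only on $x_3$. Its open split misses the plane $x_3=0$. The other two restrict to a planar cross there, which does not cover $\Delta$. So $\gamma=1$ works.
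- Otherwise each coordinate has a nonzero integer coefficient on $x_1$ or $x_2$. The slice $\gamma=16$ contains an axis-parallel square of side 4. Each of the three splits covers at most a quarter of its area, so some point is uncovered.

Each remaining $\pi_i$ has a nonzero integer coefficient on some $x_j$ with $j\ge4$. Its split therefore excludes at most the fraction $1/(q+1)$ of the choices $(s_4,\dots,s_q)\in[0,q+1]^{q-3}$. Some choice gives $x(s)\notin U$.

By Lemma 4(a), the point $(16,16,16,q+1,\dots,q+1)$ lies in every $H(U)$. It has $\gamma=48$, so the gap is at least $(D+1)/48$.

### Upper bound

Write $\varphi=\varphi_q$.

**Claim.** Let $d\le q$, let $C\subseteq\mathbb R^d$ be a convex body without lattice points, and let $f\in\operatorname{int}C$. There are lattice coordinates $\pi$ and an index $k\le d$ such that:

1. $\pi_i(f)=1$ for $i<k$, and $0<\pi_k(f)<1$;
2. if $j\le k$, $x\in C$, and $\pi_i(x)\ge1$ for all $i<j$, then $|\pi_j(x)-\pi_j(f)|\le(2^d-1)\varphi$.

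*Proof.* Use induction on $d$. Choose a primitive integer functional $\pi_1$ of width at most $\varphi$ on $C$. This gives property 2 for $j=1$. If $\pi_1(f)\notin\mathbb Z$, shift $\pi_1$, complete it to lattice coordinates, and take $k=1$. This always applies when $d=1$.

Otherwise shift so that $\pi_1(f)=1$. Replacing $\pi_1$ by $2-\pi_1$ if necessary, assume
$$\delta:=1-\min_C\pi_1\ \ge\ \max_C\pi_1-1 .$$
Let $y\in C$ attain the minimum, and put $v=(f-y)/\delta$.

Apply induction to $C\cap\{\pi_1=1\}$, and extend the resulting $\pi_2,\dots,\pi_d$ so that $\pi_1,\dots,\pi_d$ are lattice coordinates of $\mathbb R^d$. Write $\pi_i'$ for the linear part of $\pi_i$. Since $\pi_1'(v)=1$, adding integer multiples of $\pi_1-1$ lets us arrange $-1<\pi_i'(v)\le0$ for $i\ge2$.

Let $x\in C$ with $t=\pi_1(x)-1\ge0$. Then $t\le\delta\le\varphi$. The point $x^0=(\delta x+ty)/(\delta+t)$ lies in the slice, and
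$$x-f=(1+t/\delta)(x^0-f)+tv .$$
For $2\le i<k$, it follows that $\pi_i(x)\ge1$ implies $\pi_i(x^0)\ge1$. So under the hypothesis of property 2, with $j\ge2$, induction gives
$$|\pi_j(x)-\pi_j(f)|\le2(2^{d-1}-1)\varphi+\varphi=(2^d-1)\varphi.\qquad∎$$

Put $\lambda=2^q\varphi D$. For $d=q$ and $Df\in\mathbb Z^q$, the cross of the Claim contains $x'=f+(x-f)/\lambda$ for every $x\in C$. Indeed, if $\pi_j(x)<1$ for some $j<k$, the first such $j$ has $0<\pi_j(x')<1$. Otherwise $|\pi_k(x')-\pi_k(f)|<1/D$, while $\pi_k(f)\in[1/D,1-1/D]$.

Now let $\alpha s\ge1$ be valid for $I$, with $\alpha\ge0$. Put $\beta=\alpha+\eta\mathbf 1$ with $\eta>0$. The compact convex set $\{x(s):s\ge0,\ \beta s\le1\}$ has no lattice point, and neither does a small closed neighborhood $C$ of it. Hence some cross $U$ contains $x(s)$ whenever $s\ge0$ and $\lambda\beta s\le1$. So $\lambda\beta s\ge1$ is valid for $H(U)$. Letting $\eta\to0$ and using (F1) gives $\lambda\operatorname{cl}_{\mathcal X_q}\subseteq I$. ∎

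## 8. The facet criterion

Let $f\in(0,1)^q$, let $U$ be the standard cross, and let $\alpha s\ge1$ define a facet of $H(U)$. By [4, §2], there are multipliers $u_{pk}\ge0$, for $p\in\{0,1\}^q$ and $k\le q$, such that
$$\alpha s-1\ge\sum_ku_{pk}(2p_k-1)\big(x_k(s)-p_k\big)\qquad\text{for all }s\ge0\text{ and all }p. \tag{11}$$
Call $p$ *tight* if $p=x(s)$ for some $s\ge0$ with $\alpha s=1$. Let $p^k$ be $p$ with coordinate $k$ flipped.

The criterion of [4, Theorem 4.1] requires all $2^q$ vertices to be tight, each through $q$ linearly independent rays. A weaker condition suffices.

**Proposition 12.** If $p^k$ is tight whenever $u_{pk}=0$, then $\alpha s\ge1$ defines a facet of $I$. In particular, this holds whenever all multipliers are positive.

*Proof.* The set $\{s\ge0:x(s)\notin U\}$ is a finite union of pointed polyhedra. Adding a sufficiently large multiple of a unit vector to any of its points gives another of its points. Its convex hull is therefore a polytope plus $\mathbb R^n_+$, and is closed. So the facet is the convex hull of the points $s\ge0$ with $x(s)\notin U$ and $\alpha s=1$.

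For such an $s$, there are $p$ and $\lambda\ge0$ with $x(s)-p=\sum_k\lambda_k(p-p^k)$. By (11), $\lambda_k>0$ forces $u_{pk}=0$. For those $k$, choose $s^k\ge0$ with $x(s^k)=p^k$ and $\alpha s^k=1$. Then
$$s'=\frac{s+\sum_k\lambda_ks^k}{1+\sum_k\lambda_k}$$
satisfies $x(s')=p$ and $\alpha s'=1$. Thus $s$ is an affine combination of points of $I\cap\{\alpha s=1\}$. That face of $I$ therefore has dimension $n-1$. ∎

**Scope.** All crosses in this paper are unimodular. The upper bounds also hold for the larger classes of general cross cuts and $q$-branch split cuts, but the lower bounds are not claimed for those classes.
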